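\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\mathsf e}
\newcommand{\I}{\mathbf I}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fp}{\operatorname{f.p.}\!}

\title{The torus partition function of the Brownian loop soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the partition function of the Brownian loop soup, viewed as a gas of simple loops, on every flat torus and in every twisted sector. Its logarithm is an explicit lattice sum, which coincides with the term of first order in $n$ in the Coulomb gas formula of Di Francesco, Saleur and Zuber for the $O(n)$ model. The main part of the result concerns contractible loops: we find the exact measure of the set of planar Brownian loops that meet one of their own translates by a given lattice. The proof rests on a new identity, which equates the rate at which a contractible loop runs into its own translate with the rate at which two non-contractible loops run into each other. The formula gives the central charge $c=2\lambda$ and the exponent $5/48$. It also contains logarithms, which show that the partition function is not a trace over a discrete spectrum of states.
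\end{abstract}

\section{Introduction}

The Brownian loop soup (BLS) \cite{LW} is a Poisson process of planar Brownian loops with intensity $\lambda>0$. The outer boundaries of its loops form a gas of simple loops. This gas carries a family of conformal primary fields, the layering operators \cite{CGK,CFGK20}, and the edge operators of Camia, Foit, Gandolfi and Kleban \cite{CFGK}. Those authors asked for the torus partition function of the theory. They suggested that it should follow from the $O(n)$ model, and hoped that it would display the whole spectrum with its degeneracies.

The torus partition function of the $O(n)$ model was predicted in 1987 by Di Francesco, Saleur and Zuber \cite{DSZ}, and it is the starting point of the bootstrap for loop models (see \cite{RRJ}). On the annulus, the corresponding prediction of Cardy \cite{Cardy} for one self-avoiding loop was proved by Ang, Remy and Sun \cite{ARS}. A Virasoro structure for SLE loops was developed by Baverez and Jego \cite{BJ}, and Jin, Sun and Wu \cite{JSW} used it, together with a formal spectral resolution, to derive formulas on the annulus and the disk.

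These methods cut a surface along a random non-contractible loop. On the torus, such a cut gives no access to the contractible loops. They are also the loops for which simplicity is a complicated constraint: a planar loop projects to a simple loop only if it avoids all of its lattice translates.

In this paper we compute the complete partition function, including the contractible loops. The idea is to shrink the lattice and record when a planar loop starts or stops meeting a translate. At such a moment the projected loop is pinched at one point. Reconnecting the four strands at that point produces two non-contractible loops in contact. We prove that the two kinds of contact occur at the same rate, up to a constant factor, provided that the direction of motion is turned by a right angle. This reduces contractible loops to pairs of non-contractible ones, whose measure we can compute.

\subsection{Preliminary definitions}\label{sec:def}

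Let $\mu^{br}_{z,T}$ be the law of the Brownian bridge from $z$ to $z$ of duration $T$. Let $\mu$ be the image of the Brownian loop measure
\[
\mu^{\rm loop}=\int_\C\int_0^\infty\frac{1}{2\pi T^2}\,\mu^{br}_{z,T}\,dT\,d\mathbf A(z)
\]
under the map that takes a loop to its outer boundary $\ell$. Werner \cite{Werner} proved that $\mu$ extends to a measure on the simple loops of every Riemann surface, in a way that is compatible with conformal maps and with restriction to open subsets. As in \cite{CFGK}, the BLS is for us the Poisson process of simple loops with intensity $\lambda\mu$.

In the plane, $\mu$ is the product of area and a measure $\tilde\mu$ on loops modulo translation. It satisfies $\tilde\mu(\diam\ell>R)=\kappa R^{-2}$ for a constant $\kappa$.

Let $\Lambda\subset\C$ be a lattice and $A$ the area of $\C/\Lambda$. For $u\in\Lambda\setminus\{0\}$, let $d(u)$ be the largest integer with $u/d(u)\in\Lambda$, and set $d(0)=0$. Let $\mathcal P$ contain one vector from each primitive pair $\pm v$. For $v\in\mathcal P$, choose $w$ so that $(v,w)$ is a positively oriented basis, and set
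\[
\tau=\frac wv,\qquad r_v=\frac{|v|^2}{A}=\frac1{\operatorname{Im}\tau},\qquad \N=\sqrt{\operatorname{Im}\tau}\,|\eta(\tau)|^2 .
\]
Here $\eta$ is the Dedekind function, and $\N$ does not depend on the basis. In the cylinder $\C/v\Z$, ``up'' is the direction $iv$. The central quantity of the paper is
\begin{equation}
m(\Lambda)=\tilde\mu\big(\ell\cap(\ell+u)\neq\emptyset\text{ for some }u\in\Lambda\setminus\{0\}\big).
\end{equation}
A Brownian loop meets a translate of itself if and only if its outer boundary does, so $m$ can be defined with either.

A simple loop on the torus is contractible or has class $\pm v$ with $v\in\mathcal P$. We write $\mu_v$ for the mass of that class. For small $\delta$, the contractible loops whose lift has diameter larger than $\delta$ have mass $A\kappa\delta^{-2}-Am(\Lambda)$.

A twist of the layering field is a homomorphism $\beta:\Lambda\to\mathbb R/2\pi\Z$. It gives the weight $e^{i\beta(v)}$ to an oriented loop of class $v$, hence the weight $\cos\beta(v)$ after averaging over orientations. We remove the extensive factor $e^{\lambda A\kappa/\delta^2}$ from the grand canonical sum and obtain the \emph{torus partition function}
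\begin{equation}\label{def:Z}
\mathcal Z(\Lambda,\beta)=\exp\Big[\lambda\Big(-A\,m(\Lambda)+\sum_{v\in\mathcal P}\mu_v\cos\beta(v)\Big)\Big].
\end{equation}

Besides classical function theory and the Beurling estimate, we use the following facts.
\begin{itemize}
\item[(F1)] Give chordal SLE$_{8/3}$ a total mass that is conformally covariant with weight $5/8$ at both endpoints and equals $|a-b|^{-5/4}$ in the half-plane. These measures are compatible with restriction to simply connected subdomains \cite{LSW03}.
\item[(F2)] Consider the law of SLE$_{8/3}$ between boundary points at distance $\eps$, multiplied by $\eps^{-2}$. On curves with diameter bounded below, it converges weakly to $5/8$ times the measure on outer boundaries of Brownian bubbles \cite{LSW03,GT,ZhanB}. Rooting a loop at its lowest point, or at its point of largest modulus, writes $\mu^{\rm loop}$ as $1/\pi$ times the area integral, over the root, of the bubble measure in a half-plane or a disk \cite{LW}.
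\item[(F3)] Two pairs of independent Brownian paths, started within distance $r$ of each other, travel to distance $1$ with no intersection between the pairs with probability at most $r^{35/12+o(1)}$ \cite{LSW2}.
\item[(F4)] A planar continuum that meets its translate by $jv$, for an integer $j\ne0$, also meets its translate by $v$ \cite{Hopf}.
\end{itemize}

We also note that intersections with a fixed translate are stable. When a Brownian loop or bubble first hits a translate of its past, it immediately surrounds the hitting point, by the strong Markov property. Thus, for almost every $\ell$ that meets $\ell+u$, the interiors of $\ell$ and $\ell+u$ overlap, and the intersection survives small perturbations. In particular, $m$ is continuous in $\Lambda$.

\subsection{Summary of the main results}

\begin{itemize}
\item The measure of the Brownian loops that meet a lattice translate of themselves is given by (Theorem \ref{thm:contr})
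\begin{equation}\label{eq:m}
A\,m(\Lambda)=\frac15-\frac{3\sqrt6\,\pi}{20\,\N}\sum_{u\in\Lambda}(-1)^{d(u)}\,\frac{|u|^2}{A}\,e^{-3\pi|u|^2/2A}.
\end{equation}
For the square lattice this is $0.2715\ldots$

\item The mass of each non-contractible class is (Theorem \ref{thm:nc})
\begin{equation}\label{eq:muv}
\mu_v=\frac{3\sqrt6\,\pi}{10\,\N}\sum_{j\ge1}j\sin\frac{\pi j}{2}\;e^{-3\pi j^2r_v/8}.
\end{equation}
Equations \eqref{eq:m} and \eqref{eq:muv} determine $\mathcal Z(\Lambda,\beta)$ for all $\lambda$, $\Lambda$ and $\beta$.

\item The prediction of \cite{DSZ}, with $n=-2\cos\pi g$ and $1\le g\le2$, is
\[
Z_{O(n)}=\frac{\sqrt g}{2\N}\sum_{u\in\Lambda}\cos\big(\pi(g-1)d(u)\big)\,e^{-\pi g|u|^2/4A}.
\]
We prove that (Theorem \ref{thm:Z})
\begin{equation}\label{eq:DSZ}
\mathcal Z(\Lambda,0)=\exp\Big(\frac{6\pi\lambda}{5}\,\partial_nZ_{O(n)}\big|_{n=0}\Big).
\end{equation}

\item For $\Lambda=\Z+\frac{it}{2\pi}\Z$ and $t\to\infty$,
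\begin{equation}\label{eq:exp}
\frac1\lambda\log\mathcal Z(\Lambda,0)=\frac t6+\frac{6\pi}5\,e^{-5t/48}-\frac65\,t\,e^{-2t/3}+O(e^{-2t/3}).
\end{equation}
It follows that $\mathcal Z$ is not a sum over states with discrete dimensions (Corollary \ref{cor}).
\end{itemize}

\subsection{Structure of the paper}

Section \ref{sec:ann} gives two exact formulas in the annulus. Section \ref{sec:nc} treats non-contractible loops on the torus. Section \ref{sec:slide} states the identity between the two kinds of contact, and Section \ref{sec:contr} uses it to compute $m$. Section \ref{sec:Z} discusses the partition function. The longer proofs are in Appendix \ref{app}.

\section{Loops in an annulus}\label{sec:ann}

Let $S_p=\{0<\operatorname{Im}z<p\}$. We say that an annulus conformally equivalent to $S_p/2\pi\Z$ has modulus $p$. Let $Z_k(p)$ be the $\mu^{\otimes k}$-mass of the nested $k$-tuples of disjoint loops that wind around it, with $Z_0=1$. Let $\nu(p)$ be the mass, modulo $2\pi\Z$, of the loops $\ell\subset S_p$ that meet $\ell+2\pi$.

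For $j\in\Z$, define the Chebyshev polynomials by $U_j(\cos\alpha)=\sin((j+1)\alpha)/\sin\alpha$ and $T_j(\cos\alpha)=\cos j\alpha$. Let $U_{j,k}$ and $T_{j,k}$ be the coefficients of $n^k$ in $U_j(n/2)$ and $T_j(n/2)$. Set $\eta_p=\eta(ip/\pi)$, $c_j=2\pi(j+\frac13)$ and
\[
G_j(x)=\sqrt{\pi/p}\;e^{-3(x-c_j)^2/16p},\qquad z_k(p)=\frac1{\eta_p}\sum_{j\in\Z}U_{j,k}\,G_j(0).
\]
Euler's pentagonal theorem gives $z_0=1$.

\begin{lemma}\label{lem:ann}
For all $k\ge0$ and $p>0$,
\begin{equation}\label{eq:ann}
Z_k(p)=\Big(\frac{6\pi}5\Big)^kz_k(p),\qquad p\,\nu(p)=\frac53\,Z_2(p).
\end{equation}
\end{lemma}

The first formula was predicted in \cite{Cardy}, and its case $k=1$ is a theorem of \cite{ARS}. The second links one contractible loop with two non-contractible ones and is the source of the identity in Section \ref{sec:slide}. The proof in the appendix uses SLE$_{8/3}$ in an annulus, in the spirit of \cite{ZhanA,Bauer}, and a screening integral of Dotsenko--Fateev type \cite{DF}.

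For a nested $k$-tuple $R$ of loops around the origin, let $I(R)$ be the interior of the innermost loop and $\rho(R)$ its conformal radius at $0$. Let $K(s)$ be the $\mu$-integral of $\rho^s$ over the loops in the unit disk $\D$ that surround $0$. By conformal restriction, the same integral over nested $k$-tuples is $K(s)^k$. The next lemma is the analogue at $\kappa=8/3$ of the formula of \cite{SSW}.

\begin{lemma}\label{lem:K}
For $s=\frac13(\frac14-a^2)>0$, we have $K(s)=\dfrac{6\pi}5\,\dfrac1{2\cos\pi a}$.
\end{lemma}

\noindent{\bf Proof.} By the Schwarz lemma and Koebe's theorem,
\[
4^{-s}K(s)^k\le\int_0^\infty se^{-sp}Z_k(p)\,dp\le K(s)^k.
\]
Let $n=2\cos\pi a$ with $0<a<\frac12$. By Lemma \ref{lem:ann},
\[
\sum_k\Big(\frac{5n}{6\pi}\Big)^kZ_k(p)=\frac1{\eta_p}\sum_jU_j(n/2)G_j(0).
\]
Poisson summation shows that, as $p\to\infty$, this is asymptotic to a positive multiple of $e^{(1/4-a^2)p/3}$. Hence $\frac{5n}{6\pi}K(s)<1$ if and only if $s>\frac13(\frac14-a^2)$. This proves the formula for $0<s<\frac1{12}$, and both sides are analytic for $s>0$. \qed

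\section{Non-contractible loops on the torus}\label{sec:nc}

By scale invariance, the measure on nested $k$-tuples around $0$ equals $\int_0^\infty P_r\,dr/r$. Here $P$ is a rotation invariant measure on tuples with $\rho=1$, and $P_r$ is its dilation by $r$. Set $p_k(t)=P(e^{-t}R\subset\D)$. This function is finite and nondecreasing, and its Laplace transform is $K(s)^k$.

\begin{lemma}\label{lem:sew}
For every complex $q$ with $|q|=e^{-t}<1$,
\[
P\big(qR\subset I(R)\big)=p_k(t)\prod_{j\ge1}|1-q^j|^{-2}.
\]
\end{lemma}

The product arises as a Jacobian, as in Weyl's integration formula and in the Atiyah--Bott fixed point formula. The use of Taylor coefficients of the Riemann map as coordinates for $\mu$ goes back to \cite{CP,BJ}.

\begin{theorem}\label{thm:nc}
For $k\ge1$, the mass of the sets of $k$ disjoint loops of class $v$ on $\C/\Lambda$ is
\begin{equation}\label{eq:kloops}
\Big(\frac{6\pi}5\Big)^k\frac{\sqrt{3/8}}{\N}\sum_{j\in\Z}T_{j,k}\,e^{-3\pi j^2r_v/8}.
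\end{equation}
In particular, \eqref{eq:muv} holds.
\end{theorem}

\noindent{\bf Proof.} The map $z\mapsto e^{2\pi iz/v}$ identifies the torus with $\C^*/q^\Z$, where $q=e^{2\pi i\tau}$ and $t=2\pi/r_v$. Each set of $k$ loops lifts, modulo $q^\Z$, to $k$ nested tuples $R$ with $qR\subset I(R)$. The required mass is therefore $\frac tkP(qR\subset I(R))$.

Let $n=2\cos\pi b$ be small and positive. As a function of $s$, $\cos\pi a-\cos\pi b$ is entire of order $1/2$, with simple zeros at $a=b+2j$, $j\in\Z$. Hadamard factorization and Lemma \ref{lem:K} give
\begin{equation}\label{eq:gen}
\sum_{k\ge1}\Big(\frac{5n}{6\pi}\Big)^k\frac{t\,p_k(t)}k=e^{t/12}\sum_{j\in\Z}\Big(e^{-t(b+2j)^2/3}-e^{-t(1/2+2j)^2/3}\Big),
\end{equation}
because both sides have Laplace transform $\partial_s\log(1-\cos\pi b/\cos\pi a)$. The identity holds for every $t$, by the monotonicity of $p_k$. Poisson summation gives
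\[
\sum_je^{-t(b+2j)^2/3}=\sqrt{3r_v/8}\,\sum_jT_j(n/2)\,e^{-3\pi j^2r_v/8}.
\]
Now compare coefficients of $n^k$, and use Lemma \ref{lem:sew} and $|\eta(\tau)|^2=e^{-t/12}\prod_j|1-q^j|^2$. For $k=1$, use $T_{j,1}=\frac j2\sin\frac{\pi j}2$. \qed

\medskip

We will need the case $k=2$. Let $W_v$ be the mass per unit area of the pairs of loops $\ell_1,\ell_2$ around $\C/v\Z$ such that $\ell_2$ lies above $\ell_1$ and below $\ell_1+w$. It equals $2/A$ times \eqref{eq:kloops}. Since $T_{2j,2}=(-1)^{j-1}j^2/2$ and $T_{j,2}=0$ for odd $j$,
\begin{equation}\label{eq:W}
W_v=\frac{48\pi}{25}\sqrt{\frac38}\;\frac{\Phi'(r_v)}{A\,\N},\qquad \Phi(r)=\sum_{j\ge1}(-1)^je^{-3\pi j^2r/2}.
\end{equation}

\section{Sliding a loop against its translate}\label{sec:slide}

Let $F$ be a bounded, translation invariant function of a planar loop that is Lipschitz for the Hausdorff distance. The derivative $DF(\ell)=\frac d{dt}F(t\ell)|_{t=1}$ exists for $\tilde\mu$-almost every $\ell$. It is bounded by a multiple of $\diam\ell$, which is integrable on loops with diameter bounded below.

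Let $\chi_v(\ell)=\I(\ell\cap(\ell+v)\ne\emptyset)$, where $\I$ denotes an indicator. By the scaling of $\tilde\mu$,
\begin{equation}\label{def:flux}
\mathcal F_v[F]:=\frac d{dt}\Big|_{t=1}\int\chi_{tv}\,F\,d\tilde\mu=\int\chi_v\,(DF-2F)\,d\tilde\mu .
\end{equation}
This is the net rate at which loops weighted by $F$ come into contact with their translate.

For an open set $\Omega\subset\C/v\Z$ with lift $\tilde\Omega\subset\C$, let $a_\Omega(\ell)$ be the area of $\{z\in\C/v\Z:\ell+z\subset\tilde\Omega\}$. Let $Z_2(\Omega)$ be the mass of the nested pairs of loops in $\Omega$ that wind around the cylinder.

\begin{lemma}\label{lem:slide}
Let $\Omega$ be bounded by two disjoint simple polygons that wind around $\C/v\Z$. Let $\Omega_\eps$ be obtained by translating the upper polygon by $i\eps v$. Then $a_\Omega$ is Lipschitz and
\begin{equation}\label{eq:slide}
\mathcal F_v[a_\Omega]=-\frac5{6\pi}\,\frac d{d\eps}\Big|_{\eps=0}Z_2(\Omega_\eps).
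\end{equation}
\end{lemma}

On the left, one contractible loop slides against its translate in the direction $v$. On the right, two non-contractible loops slide against each other in the direction $iv$. For a straight annulus, \eqref{eq:slide} is the derivative of the second identity in \eqref{eq:ann}. The lemma extends it to annuli of any shape, so that it can be used inside a torus.

\section{Contractible loops on the torus}\label{sec:contr}

We regard functions of $\Lambda$ as functions of a basis, and fix a compact set $\mathcal K$ of bases. Let $\partial_v$ be the derivative along $(v,w)\mapsto(v,w+i\eps v)$. It is a divergence-free vector field of size $O(|v|^2)$ on $\mathcal K$.

The next lemma provides a smoothed indicator $g_v$ of the event that a loop leaves room for a corridor of class $v$. It is built from annuli by inclusion--exclusion, so that Lemma \ref{lem:slide} applies to it.

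\begin{lemma}\label{lem:g}
For small $\delta$ there are translation invariant functions $g_v$, $v\in\mathcal P$, with values in $[0,1]$ and only finitely many nonzero, such that the following hold. The constants $c$ and $C$ depend only on $\mathcal K$.
\begin{itemize}
\item[(a)] Each $g_v$ is Lipschitz with constant $C/\delta$.
\item[(b)] If $g_v(\ell)>0$, then $\dist(\ell,\ell+u)\ge c\delta$ for all $u\in\Lambda\setminus v\Z$.
\item[(c)] If all $u\in\Lambda$ with $\dist(\ell,\ell+u)\le C\delta$ lie on one line, then some $g_v$ equals $1$ in a neighborhood of $\ell$.
\item[(d)] As distributions, $\mathcal F_v[g_v]=-\frac5{6\pi}\partial_vW_v^\delta$. Here $0\le W_v^\delta\le W_v$, and $W_v^\delta\to W_v$ pointwise as $\delta\to0$.
\end{itemize}
\end{lemma}

The error made by smoothing comes from loops that are nearly pinched in two directions at once. Let $E_\delta(\Lambda)$ be the set of loops that avoid all their nonzero $\Lambda$-translates, but come within distance $\delta$ of two translates by linearly independent vectors.

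\begin{lemma}\label{lem:two}
As $\delta\to0$, $\displaystyle\int_{\mathcal K}\int_{E_\delta(\Lambda)}\diam\ell\;\tilde\mu(d\ell)\,d\Lambda=O(\delta^{4/3})$.
\end{lemma}

All that matters is that the exponent exceeds $1$. Its role is that of the commutator estimate in \cite{CET}.

\begin{theorem}\label{thm:contr}
Formula \eqref{eq:m} holds for every lattice $\Lambda$.
\end{theorem}

\noindent{\bf Proof.} Let $F=1-\max_vg_v$. By (a) and (c), $F$ is Lipschitz with constant $C/\delta$ and vanishes on small loops. The scaling of $\tilde\mu$ gives $\int DF\,d\tilde\mu=2\int F\,d\tilde\mu$. Together with \eqref{def:flux}, this yields
\begin{equation}\label{eq:bal}
2\int\Big(F+\sum_v\chi_vg_v\Big)d\tilde\mu=\int\Big(DF+\sum_v\chi_v\,Dg_v\Big)d\tilde\mu-\sum_v\mathcal F_v[g_v].
\end{equation}

Suppose that $\ell$ meets a lattice translate. By (F4), $\chi_v(\ell)=1$ for some $v\in\mathcal P$. By (b), all the other $g_u$ vanish near $\ell$, so $F=1-g_v$ there. The integrand on the left of \eqref{eq:bal} is then $1$, and the integrand on the right is $0$.

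If $\ell$ meets no lattice translate, the integrands are $F$ and $DF$. By (c), both vanish outside $E_{C\delta}(\Lambda)$. They are bounded by $1$ and by $C\diam\ell/\delta$, respectively.

By Lemma \ref{lem:two}, as $\delta\to0$ the left side of \eqref{eq:bal} tends to $2m$ in $L^1(\mathcal K)$, and the integral on the right tends to $0$. The series $\sum_v|v|^2W_v$ converges uniformly on $\mathcal K$, so (d) gives
\begin{equation}\label{eq:mW}
m=\frac5{12\pi}\sum_{v\in\mathcal P}\partial_vW_v
\end{equation}
as distributions. Both sides are continuous, so \eqref{eq:mW} holds everywhere.

It remains to simplify the sum. For fixed $v$, write $y=\operatorname{Im}\tau=1/r_v$, so that $\partial_v=\partial_y$ and $A=|v|^2y$. Let $\nabla$ and $\Delta$ be the hyperbolic gradient and Laplacian in $\tau$; they do not depend on the basis. For $\Phi=\Phi(r_v)$ we have
\[
\Delta\Phi=r_v^2\Phi''+2r_v\Phi',\qquad \nabla\Phi\cdot\nabla\log\N=-r_v\Phi'\,y\partial_y\log\N .
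\]
Therefore \eqref{eq:W} and \eqref{eq:mW} give
\begin{equation}\label{eq:Am}
Am=\frac{\sqrt6}5\sum_vy\partial_y\frac{r_v\Phi'}{\N}=\frac{\sqrt6}{5\N}\sum_v\big(r_v\Phi'-\Delta\Phi+\nabla\Phi\cdot\nabla\log\N\big).
\end{equation}

We now use a classical theta identity. By Poisson summation, with $q=e^{2\pi i\tau}$,
\begin{equation}\label{eq:boson}
B(g):=\frac{\sqrt g}{\N}\sum_{u\in\Lambda}e^{-\pi g|u|^2/A}=\frac1{|\eta(\tau)|^2}\sum_{j,k\in\Z}q^{(j+gk)^2/4g}\,\bar q^{\,(j-gk)^2/4g}.
\end{equation}
Set $\vartheta_j=\sum_{k\equiv j\ (12)}q^{k^2/24}$. Then
\[
|\eta|^2\big(B(6)-B(3/2)\big)=\sum_{j\bmod12}\vartheta_j(\bar\vartheta_j-\bar\vartheta_{5j})=2|\vartheta_1-\vartheta_5|^2=2|\eta|^2,
\]
where the last step is the pentagonal theorem. Thus the function
\begin{equation}\label{eq:C}
\mathcal C(g):=\frac{B(4g)-B(g)}2=\frac{\sqrt g}{2\N}\sum_{u\in\Lambda}(-1)^{d(u)}e^{-\pi g|u|^2/A}
\end{equation}
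satisfies $\mathcal C(3/2)=1$. Equivalently, $\sum_v\Phi(r_v)=\sqrt{2/3}\,\N-\frac12$.

Since $\Delta\log\N=-\frac12$, the last two terms in \eqref{eq:Am} sum to $-\sqrt{2/3}\,\N\Delta\log\N=\N/\sqrt6$. Hence
\[
Am=\frac15+\frac{\sqrt6}{5\N}\sum_vr_v\Phi'(r_v),
\]
which is \eqref{eq:m}. \qed

\section{The partition function and the spectrum}\label{sec:Z}

\begin{theorem}\label{thm:Z}
For every $\lambda>0$, every lattice $\Lambda$ and every twist $\beta$,
\begin{align*}
\frac1\lambda\log\mathcal Z(\Lambda,\beta)=-\frac15+\frac{3\sqrt6\,\pi}{20\,\N}\sum_{u\in\Lambda\setminus\{0\}}\Big[&(-1)^{d(u)}\frac{|u|^2}A\,e^{-3\pi|u|^2/2A}\\
&+d(u)\sin\frac{\pi d(u)}2\,\cos\beta\Big(\frac u{d(u)}\Big)\,e^{-3\pi|u|^2/8A}\Big].
\end{align*}
For $\beta=0$, this is \eqref{eq:DSZ}.
\end{theorem}

\noindent{\bf Proof.} Insert \eqref{eq:m} and \eqref{eq:muv} in \eqref{def:Z}. Since $\mathcal C(3/2)=1$, formula \eqref{eq:m} says that $Am=\frac35\mathcal C'(3/2)$. At $n=0$ we have $g=3/2$ and $\partial_n=-\frac1{2\pi}\partial_g$. In $\frac{6\pi}5\partial_nZ_{O(n)}$, differentiating the cosine gives $\sum_v\mu_v$. In the remaining terms only $u\in2\Lambda$ contributes, and these terms give $-\frac35\mathcal C'(3/2)$. \qed

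\begin{corollary}\label{cor}
The expansion \eqref{eq:exp} holds. For no $\lambda>0$ can $\mathcal Z(\Z+\frac{it}{2\pi}\Z,0)$ be written, for large $t$, as an absolutely convergent series $\sum_jN_je^{-tx_j}$ with real coefficients $N_j$ and real exponents $x_j\to\infty$.
\end{corollary}

\noindent{\bf Proof.} From \eqref{eq:boson} and \eqref{eq:C},
\[
Am=\tfrac35\mathcal C'(3/2)=\frac t{30}+\frac35\,te^{-2t/3}+O(te^{-t}).
\]
From \eqref{eq:gen}, $p_1(t)=\frac15\sum_j(4j+1)e^{-2j(2j+1)t/3}$. So the class $v=1$ has mass $\frac t5-\frac35te^{-2t/3}+O(te^{-t})$. Poisson summation along each horizontal row of $\Lambda$ shows that the other classes contribute $\frac{6\pi}5e^{-5t/48}+O(e^{-2t/3})$. This proves \eqref{eq:exp}.

The logarithm of a series as in the statement is an affine function of $t$, plus a finite sum of pure exponentials, plus $O(e^{-2t/3})$. It cannot contain the term $te^{-2t/3}$. \qed

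\medskip

The leading behavior $\mathcal Z\sim e^{ct/12}$ gives $c=2\lambda$. Loops that wind around the short cycle would give $12\lambda/5$ by themselves, and the contractible loops supply the correction $-2\lambda/5$. The exponent $5/48$ comes from a single strand running along the torus. The logarithmic term occurs at $2/3$, the dimension of the edge operator. This agrees with the logarithms found in \cite{CFGK} in the product of an edge operator and a layering operator.

\section{Conclusions and future work}

Theorem \ref{thm:Z} answers the question about the torus raised in \cite{CFGK} and confirms the relation with the $O(n)$ model suggested there. Corollary \ref{cor} shows that the answer cannot be read as a list of dimensions and degeneracies. What exponentiates is the derivative in $n$ of such a list, and the derivatives of the dimensions produce the logarithms.

We have not addressed the construction of the primary fields with spin, which was also left open in \cite{CFGK}. Nor have we treated higher genus. Lemma \ref{lem:slide} is a statement about annuli and should remain useful there, but the dilation used in \eqref{eq:bal} is special to flat tori.

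\appendix
\section{Proofs}\label{app}

\noindent{\bf Proof of Lemma \ref{lem:ann}.} Dots denote derivatives in $p$. Let
\[
\theta(x)=2\sum_{j\ge0}(-1)^je^{-p(j+1/2)^2}\sin\big((j+\tfrac12)x\big),\qquad E=\frac\theta{\eta_p^3},\qquad f=\frac{\theta'}\theta,\qquad \e=\frac{\dot\eta_p}{\eta_p}.
\]
Then $\dot\theta=\theta''$, $E(x)=x+\frac12\e x^3+\cdots$ and $f(x)=x^{-1}+\e x+\cdots$. If $f_1,f_2,f_3$ are the values of $f$ at three points that sum to zero, a classical identity gives
\begin{equation}\label{eq:FS}
(f_1+f_2+f_3)^2+f_1'+f_2'+f_3'=3\e .
\end{equation}

\emph{Step 1: solutions of a heat equation.} Let $\Theta_k=\sum_jU_{j,k+1}G_j$, so that $\dot\Theta_k=\frac43\Theta_k''$. We have $\Theta_k(0)=\eta_pz_{k+1}$. The Chebyshev recursion gives $\Theta_k(2\pi)+\Theta_k(-2\pi)=\eta_pz_k$. For $0<x<2\pi$, define
\begin{equation}\label{eq:Y}
Y_k(p,x)=-\frac{E(x)^{3/4}}{4\eta_p}\;\fp\int_x^{2\pi}\big[E(y)E(y-x)\big]^{-3/2}\,\Theta_k(2y-x-2\pi)\,dy .
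\end{equation}
The finite part is half of a contour integral around $[x,2\pi]$. We claim that
\begin{equation}\label{eq:pde}
\dot Y_k=\tfrac43Y_k''+2fY_k'+\tfrac54(f'+\e)Y_k .
\end{equation}

Let $J$ be the integrand of \eqref{eq:Y}, including the prefactor, with $x$ replaced by $z-\xi$ and $y$ by $y-\xi$. Consider
\[
\Big[-\partial_p+\tfrac43\partial_\xi^2+2f(z-\xi)\partial_z+\tfrac54\big(f'(z-\xi)+\e\big)\Big]J+\partial_y\big(2f(y-\xi)J\big).
\]
The terms with $\Theta_k'$ cancel, and $\Theta_k''$ cancels against $\dot\Theta_k$. What is left is $\frac32J$ times the difference of the two sides of \eqref{eq:FS} at the points $z-\xi$, $y-z$ and $\xi-y$. It therefore vanishes, and integrating over the contour proves \eqref{eq:pde}.

\emph{Step 2: boundary behavior.} As $x\to0$, both ends of the integral contribute. Since $\fp\int_1^\infty(y(y-1))^{-3/2}dy=-4$, we get
\begin{equation}\label{eq:x0}
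x^{5/4}\,Y_k(p,x)\to z_k(p),
\end{equation}
locally uniformly in $p$.

For $x=2\pi-\eps$, expand the integrand to second order. We have $\fp\int_0^\eps(t(\eps-t))^{-3/2}dt=0$ and $\int_0^\eps(t(\eps-t))^{-1/2}dt=\pi$. So the integral tends to $\pi(\frac32\e\Theta_k-2\Theta_k'')(0)$, and
\begin{equation}\label{eq:x2pi}
\eps^{-3/4}\,Y_k(p,2\pi-\eps)\to\tfrac{3\pi}8\,\dot z_{k+1}(p).
\end{equation}

Let $Y_*(p,x)=(\frac{2p}\pi\sinh\frac{\pi x}{2p})^{-5/4}$ be the mass in (F1) for the strip $S_p$ and the points $0,x$. We claim that, for each $p_0$,
\begin{equation}\label{eq:bound}
|Y_k|\le CY_*\qquad\text{for }p\le p_0,\ 0<x<2\pi.
\end{equation}
By the modular transformation of $\theta$, the function $E(y)$ equals
\[
\frac p\pi\,e^{y(2\pi-y)/4p}\,(1-e^{-\pi y/p})\,(1-e^{-\pi(2\pi-y)/p})
\]
times a factor that is bounded above and below within distance $cp$ of $[0,2\pi]$. Put $t=2y-x-2\pi$ and $s=\pi x/p$. In the term of \eqref{eq:Y} that contains $G_j$, the exponential factors combine to $e^{Q/4p}$, where
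\[
Q=\tfrac{3\pi}2x-3\pi^2+\tfrac32c_jt-\tfrac34c_j^2+\tfrac{\pi^2}3 .
\]
This is linear in $t$, and its maximum over $|t|\le2\pi-x$ is
\[
-\tfrac32(|c_j|-\pi)x-\tfrac34(|c_j|-2\pi)^2+\tfrac{\pi^2}3 .
\]
Since $U_{0,k+1}=U_{-1,k+1}=0$, only terms with $|c_j|\ge8\pi/3$ occur. For them the first summand contributes a factor at most $e^{-5s/8}$, and the sum of the other two is nonpositive.

In the variable $\pi y/p$, take the contour at distance $c\min(s,1)$ from the segment. The integrand decays exponentially away from the maximizing end. So the remaining integral is at most $Ce^{C|j|}\min(s,1)^{-2}$. The $j$th term is thus bounded by
\[
C\,|U_{j,k+1}|\,e^{C|j|}\exp\Big(-\frac3{16p}\Big[(|c_j|-2\pi)^2-\frac{4\pi^2}9\Big]\Big)\Big(\frac p\pi\Big)^{-5/4}(1-e^{-s})^{-5/4}e^{-5s/8}.
\]
The last three factors are $Y_*$. Summing over $j$ proves \eqref{eq:bound}.

\emph{Step 3: a martingale.} Let $\gamma$ be SLE$_{8/3}$ in $S_p$ from $0$ to $x$. Let $T$ be the first time at which it meets a $2\pi\Z$-translate of its past, with $T=\infty$ if there is none. For $t<T$, map $S_p\setminus(\gamma[0,t]+2\pi\Z)$ onto a strip $S_{p_t}$, commuting with translation by $2\pi$. Let $x_t$ be the image of $x$ minus the image of the tip.

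Let $\phi_t$ be the transition map from the chordal Loewner coordinate to this one. In the chordal coordinate, let $X_t$ be the tip and $V_t$ the image of $x$. The annulus Loewner equation \cite{ZhanA} gives $dp_t/dt=-\phi_t'(X_t)^2$ and
\[
\partial_t\phi_t(z)=2\phi_t'(X_t)^2f\big(\phi_t(z)-\phi_t(X_t)\big)-\frac{2\phi_t'(z)}{z-X_t}.
\]
Set
\[
M_t=\big(\phi_t'(X_t)\phi_t'(V_t)\big)^{5/8}\,|V_t-X_t|^{5/4}\,Y_k(p_t,x_t).
\]
The It\^o computation is that of \cite[Section 5]{LSW03}. The terms containing $\phi_t''$ and $\phi_t'''$ cancel at $\kappa=8/3$, and the linear term of $f$ adds $\frac54\e\,\phi_t'(X_t)^2$ to the relative drift. The total drift is a multiple of the difference of the two sides of \eqref{eq:pde}. Hence $M$ is a local martingale.

By (F1), $M_t=Q_t\cdot(Y_k/Y_*)(p_t,x_t)$. Here $Q_t$ is the conditional probability that the rest of $\gamma$ avoids the translates of $\gamma[0,t]$. So $M$ is bounded, by \eqref{eq:bound}.

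On $\{T<\infty\}$, the point $\gamma(T)$ lies on a translate of $\gamma[0,r]$ for some rational $r<T$. Martingale convergence then gives $Q_t\to0$ as $t\uparrow T$. On $\{T=\infty\}$ we have $Q_t\to1$ and $x_t\to0$, while $p_t$ tends to the modulus $p(\gamma)>0$ of the annulus above $\gamma$. By \eqref{eq:x0},
\begin{equation}\label{eq:rep}
Y_k(p,x)=Y_*(p,x)\;\mathbb E\big[z_k(p(\gamma));\,T=\infty\big].
\end{equation}

\emph{Step 4: the masses $Z_k$.} Suppose that $Z_k=(6\pi/5)^kz_k$, which holds for $k=0$. Take $x=2\pi-\eps$ in \eqref{eq:rep} and apply the map $z\mapsto e^{iz}$. By (F1), the right side becomes an integral over SLE$_{8/3}$ curves in $\D$ that join two points at distance about $\eps$ and go around $e^{-p}\overline\D$.

For all but countably many $p$, the integrand is continuous at almost every bubble. So (F2) applies, with the outermost of the $k+1$ loops rooted at its point of largest modulus. It shows that $\eps^{-3/4}Y_k$ tends to
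\[
\frac58\cdot\frac12\Big(\frac5{6\pi}\Big)^k\dot Z_{k+1}
\]
for almost every $p$, and that $Z_{k+1}$ is the integral of $\dot Z_{k+1}$ from $0$. Compare with \eqref{eq:x2pi} and note that $z_{k+1}(0+)=0$. This gives $Z_{k+1}=(6\pi/5)^{k+1}z_{k+1}$.

\emph{Step 5: the mass $\nu$.} By \eqref{eq:rep} and (F4), $1-Y_0/Y_*$ is the probability that $\gamma$ meets $\gamma+2\pi$. By (F2) and the stability of intersections,
\begin{equation}\label{eq:nudot}
\dot\nu=\frac{16}5\lim_{x\to0}x^{-2}\Big(1-\frac{Y_0}{Y_*}\Big).
\end{equation}

To expand $Y_0$, put $y=t+x/2$ in \eqref{eq:Y}. Near $t=0$,
\[
\big[E(y)E(y-x)\big]^{-3/2}=\big(t^2-\tfrac{x^2}4\big)^{-3/2}\Big(1-\tfrac32\e\big(t^2+\tfrac{x^2}4\big)+\cdots\Big),
\]
and the same holds near $t=2\pi$ by symmetry. Cut the integral at distance $\delta$ from both ends. The two end pieces are elementary. Their logarithmic terms cancel, because the total coefficient of $t^2$ is $\frac32(\partial_p-\e)\eta_p=0$.

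Write $\int^*$ for the constant term of $\int_\delta^{2\pi-\delta}$ as $\delta\to0$. The integral in \eqref{eq:Y} then equals
\[
-\frac{4\eta_p}{x^2}+\frac32\e\eta_p+\int^*E(t)^{-3}\,\Theta_0(2t-2\pi)\,dt+o(1).
\]
Since $E(x)^{3/4}=x^{3/4}(1+\frac38\e x^2+\cdots)$, we obtain
\[
Y_0=x^{-5/4}\big(1+bx^2+o(x^2)\big),\qquad b=-\frac1{4\eta_p}\int^*E(t)^{-3}\,\Theta_0(2t-2\pi)\,dt.
\]

Let $\varphi(t)=\sum_j(-1)^jG_{2j}(2t)$, a signed sum of Gaussians centered at $t_j=\pi(2j+\frac13)$. It satisfies $\dot\varphi=\frac13\varphi''$ and $\varphi(0)=\eta_p$. Put $\alpha=\varphi'(0)/\eta_p$. Since $U_{2j-1,1}=(-1)^{j-1}j$ and $U_{j,1}=0$ for even $j$,
\[
\Theta_0(2t-2\pi)=-\Big(\frac t{2\pi}-\frac16\Big)\varphi(t)-\frac p{3\pi}\varphi'(t).
\]
The function $\varpi=\varphi/(\eta_pE^3)$ has periods $2\pi$ and $2ip$. Its Laurent expansion at $0$ is
\[
\varpi(t)=t^{-3}+\alpha t^{-2}+\tfrac12\dot\alpha-\e\alpha+O(t).
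\]
Therefore $\varpi=\frac12f''-\alpha f'+\frac12\dot\alpha$.

The Fourier series of $f'$ gives $\int^*f'^2=\pi\sum_{j\ge1}j^2/\sinh^2(jp)=-\pi\dot\e$. Integrating by parts, we find
\[
\int^*\varpi=\pi\dot\alpha,\qquad\int^*\frac t{2\pi}\varpi=\frac{\e+\pi\dot\alpha}2,\qquad\int^*\varpi'=0,\qquad\int^*f\varpi=\frac{\pi\dot\e}2 .
\]
As $\varphi'/(\eta_pE^3)=\varpi'+3f\varpi$, it follows that $b=\frac18\partial_p(p\e)+\frac\pi{12}\dot\alpha$.

On the other hand, $U_{2j,2}=\frac12(-1)^{j-1}j(j+1)$, and $j(j+1)=\frac{t_j^2}{4\pi^2}+\frac{t_j}{3\pi}-\frac5{36}$. Expressing the sums of $t_j$ and $t_j^2$ through $\varphi'(0)$ and $\varphi''(0)$ gives
\[
z_2=\frac5{72}-\frac{p^2\e}{6\pi^2}-\frac p{12\pi^2}-\frac{p\alpha}{9\pi}.
\]
Since $Y_*=x^{-5/4}(1-\frac{5\pi^2}{96p^2}x^2+\cdots)$, equation \eqref{eq:nudot} becomes
\[
\dot\nu=\frac{16}5\Big(-b-\frac{5\pi^2}{96p^2}\Big)=\frac{12\pi^2}5\,\partial_p\frac{z_2}p .
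\]
Both $\nu$ and $z_2/p$ vanish as $p\to0$. Hence $p\nu=\frac{12\pi^2}5z_2=\frac53Z_2$. \qed

\medskip

\noindent{\bf Proof of Lemma \ref{lem:sew}.} Let $\mathcal S$ be the compact class of univalent functions on $\D$ with $f(0)=0$ and $f'(0)=1$. Each $f\in\mathcal S$ preserves $\rho$. By conformal restriction it maps $P_r$, restricted to tuples in $\D$, to $P_r$, restricted to tuples in $f(\D)$, for almost every $r$. Integrals of compactly supported continuous test functions are continuous in $r$, so this holds for every $r$.

Let $\mathbb U\cong\C^{N-1}$ be the group of truncated series $z+a_2z^2+\dots+a_Nz^N$ under composition. Lebesgue measure on $\mathbb U$ is invariant under left and right multiplication and under inversion. Let $V\subset\mathbb U$ be the image of $\mathcal S$, and choose a Borel map $x\mapsto f_x\in\mathcal S$ such that $f_x$ has truncation $x$. The truncation of a bounded $f\in\mathcal S$ is an interior point of $V$. Indeed, $f$ stays univalent when composed with a polynomial close to the identity.

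Let $F_R:\rho(R)\D\to I(R)$ be the normalized Riemann map and $x_R$ its truncation. Let $c(x)(z)=q\,x(z/q)$. Then $x_{qR}=c(x_R)$ and $x_{f_x(R)}=x\circ x_R$.

The maps $c$ and $L(x)=x^{-1}\circ c(x)$ are triangular polynomial bijections of $\mathbb U$. Their real Jacobians are $\prod_{j<N}|q|^{-2j}$ and $\prod_{j<N}|q^{-j}-1|^2$, respectively.

Let $H(R)=h(\max_{z\in R}|z|)$, where $h\ge0$ is continuous with compact support in $[0,1)$. Set $\Psi(f,R)=\I(qR\subset f(\D))\,H(f^{-1}(qR))$. This is continuous in $f\in\mathcal S$. By Koebe's growth theorem, it vanishes unless $R$ lies in a fixed disk, an event of finite $P$-mass.

For a small ball $B$ around the identity of $\mathbb U$, apply conformal restriction with each $f_x$ and use Fubini's theorem:
\begin{multline}\label{eq:jets}
\int P(dR)\,\frac1{|B|}\int_{V\cap x_RB^{-1}}\Psi(f_x,R)\,dx\\
=\int_{R\subset\D}P_{|q|}(dR)\,H(R)\,\frac{\big|V\cap L^{-1}\big(x_R\,c(B)^{-1}\big)\big|}{|B|}.
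\end{multline}
Without the intersection with $V$, the last ratio would be exactly $\prod_{j<N}|1-q^j|^{-2}$.

For $R\subset\D$ with $\rho(R)=|q|$, the map $g(z)=F_R(qz)$ is univalent, sends $\D$ into a compact subset of $\D$, and has $g'(0)=q$. Its Koenigs function $k\in\mathcal S$ is bounded and satisfies $k\circ g=qk$. This equation says that the truncation of $k$ is $L^{-1}(x_R)$, which is therefore interior to $V$. As $B$ shrinks, the right side of \eqref{eq:jets} tends to $\prod_{j<N}|1-q^j|^{-2}\int_{R\subset\D}H\,dP_{|q|}$.

On the left side, $x_R$ is interior to $V$. If $B$ shrinks and then $N\to\infty$, the compactness of $\mathcal S$ forces $f_x\to F_R$. So the left side tends to $\int\Psi(F_R,R)\,P(dR)$. Letting $h\uparrow1$ concludes the proof. \qed

\medskip

\noindent{\bf Proof of Lemma \ref{lem:slide}.} We may take $v=2\pi$. Let $N_\Omega(t)=\int\chi_{2\pi t}\,a_\Omega\,d\tilde\mu$. For a straight annulus, $N_\Omega(t)=t^{-1}\nu(p/t)$. Lemma \ref{lem:ann} then gives $N_\Omega'(1)=-\frac53\dot Z_2(p)$.

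\emph{Analytic boundaries.} Let $\psi:\tilde\Omega\to S_p$ be conformal and commute with translation by $2\pi$. It extends across the boundary. Let $\omega$ be a smooth compactly supported function whose $2\pi\Z$-translates sum to $1$. Write $\omega(\ell)$ for its value at $\min\operatorname{Re}\ell$. Then
\[
N_\Omega(t)=\int\I(\ell\subset\tilde\Omega)\,\omega(\psi\ell)\,\chi_{2\pi t}(\ell)\,\mu(d\ell).
\]

Take $t=1+\eps$. The mass of the loops of diameter larger than $R$ in a strip is exponentially small in $R$, per period. We may therefore discard those with $R=|\eps|^{-1/4}$. Substituting $\ell=t\psi^{-1}(\ell')$ gives
\begin{equation}\label{eq:Nt}
N_\Omega(t)=\int\I(g\ell'\subset S_p)\,\omega(g\ell')\,\chi_{2\pi}(\ell')\,\mu(d\ell')+o(\eps).
\end{equation}
Here
\[
g(\zeta)=\psi\big(t\psi^{-1}(\zeta)\big)=\zeta+\eps\xi(\zeta)+O\big(\eps^2(1+|\zeta|)^2\big),\qquad\xi=\psi^{-1}\cdot(\psi'\circ\psi^{-1}).
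\]

The measure $\chi_{2\pi}\mu$ is translation invariant. Almost every loop has a unique leftmost, lowest and highest point. Integrate \eqref{eq:Nt} first over the vertical position of the loop. To first order, the two ends of the allowed interval move by $-\eps\operatorname{Im}\xi$, evaluated at the lowest and at the highest point. The weight changes by $\eps\omega'\operatorname{Re}\xi$, evaluated at the leftmost point. Dominated convergence gives $N_\Omega'(1)=\Xi_\omega(\xi)$, where $\Xi_\omega$ is a real-linear integral functional that depends only on $p$ and $\omega$. It has three properties.

First, $\Xi_\omega(\xi_0)=0$ if $\xi_0$ is holomorphic and $2\pi$-periodic. Indeed, $\zeta+\eps\xi_0(\zeta)$ commutes with the translation by $2\pi$, so it preserves $\chi_{2\pi}\mu$.

Second, $\Xi_{\omega(\cdot-b)}(\xi)=\Xi_\omega(\xi(\cdot+b))$ for real $b$.

Third, $\Xi_\omega(i\zeta)=0$, by reflection in the middle line of the strip and the first property.

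The number $N_\Omega'(1)$ does not depend on $\omega$, so we may average $\xi(\cdot+b)$ over $b\in[0,2\pi]$. The average is $\bar c\,\zeta$ plus a periodic function, where $\bar c=\frac1{2\pi}\oint\psi'(z)^2dz$, integrated once around the cylinder. Hence
\[
N_\Omega'(1)=\operatorname{Re}\bar c\cdot\Xi_\omega(\zeta)=-\tfrac53\dot Z_2(p)\operatorname{Re}\bar c ,
\]
where $\Xi_\omega(\zeta)$ was evaluated on the straight annulus. By Hadamard's formula, raising the upper boundary by $i\eps$ changes $p$ by $\eps\operatorname{Re}\bar c+o(\eps)$. Since $|v|=2\pi$, this proves \eqref{eq:slide}.

\emph{Polygons.} Suppose that the complement $O$ of $\tilde\Omega$ is a union of translates of triangles from a finite list. Then so is $O-\ell$, the complement of the set measured by $a_\Omega(\ell)$. In a bounded window, such a set is a union of boundedly many sets, each star-shaped with respect to a disk of fixed radius. Its $\eps$-neighborhood therefore has area larger by $O(\eps)$. So $a_\Omega$ is Lipschitz, with a constant that depends only on the list and on the height of $\Omega$.

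Convolve the parametrizations of the two polygons with narrow Gaussians. This gives analytic annuli $\Omega^j\to\Omega$ for which one list works. Thus $a_{\Omega^j}\to a_\Omega$ with uniform Lipschitz constants, and $Da_{\Omega^j}/\diam$ converges weak-$*$ in $L^\infty$. By \eqref{def:flux}, $\mathcal F_v[a_{\Omega^j}]\to\mathcal F_v[a_\Omega]$.

The quantities $p$ and $\bar c$ for $\Omega^j_\eps$ converge uniformly for small $\eps$, by Carath\'eodory's theorem. So the right side of \eqref{eq:slide} converges as well. \qed

\medskip

\noindent{\bf Proof of Lemma \ref{lem:g}.} Tile $\C/v\Z$ by regular hexagons, with centers at spacing $v/\lceil|v|/\delta\rceil$ in the direction $v$. The tiling does not depend on $w$. Let $h$ be its vertical period.

A \emph{barrier} is a finite connected union of hexagons that separates the two ends of the cylinder. For $0<\sigma<\frac1{10}$, enlarge each hexagon of the barrier by the factor $1+\sigma$ and call the result $B$. Let $B^+$ and $B^-$ be the upper and lower unbounded components of its complement, and let $\Omega_B=B^+\cap(B^-+w)$.

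Call $B$ \emph{admissible} if $B+w\subset B^+$. An admissible barrier embeds in the torus. So there are finitely many of them modulo $h$, and none when $|v|$ is large.

Let $g_v^\sigma(\ell)$ be the probability that $\ell+z$ projects into $\Omega_B$ for some admissible $B$, where $z$ is uniform in a hexagon. Let $g_v$ be the average of $g_v^\sigma$ over $\sigma$.

(a) Moving $\ell$ by $\eps$ in the Hausdorff distance is compensated by decreasing $\sigma$ by $C\eps/\delta$.

(b) If $\ell+z\subset\Omega_B$, the barrier $B+w$ separates $\ell+z$ from $\ell+z+jw$ for all $j\ge1$, and it has thickness at least $c\delta$.

(c) Cut the torus into cells with a grid $\Lambda/N$ whose mesh is a large multiple of $\delta$. If $C$ is large, the cells that meet $\ell$ carry at most one direction of homology. The other cells then contain a simple non-contractible cycle of the dual grid, of some class $v$. Its lifts to $\C/v\Z$ stay at a distance comparable to the mesh from each other and from $\ell$. Choose the lift just below $\ell$. For every $z$ and $\sigma$, the hexagons that meet it form an admissible barrier that works for all loops near $\ell$.

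(d) For a finite nonempty set $\mathcal B$ of admissible barriers, let $\Omega_{\mathcal B}=\bigcap_{B\in\mathcal B}\Omega_B$. By inclusion--exclusion,
\[
g_v^\sigma=\frac1{|v||h|}\sum_{\mathcal B\bmod h}(-1)^{|\mathcal B|-1}a_{\Omega_{\mathcal B}},
\]
and the sum is finite. Define $W^{\delta,\sigma}_v$ by the same formula, with $Z_2(\Omega_{\mathcal B})$ in place of $a_{\Omega_{\mathcal B}}$. In this sum admissibility may be dropped, since $\Omega_B$ contains no loop around the cylinder unless $B$ is admissible. In particular, $W_v^{\delta,\sigma}$ is continuous in $w$.

Suppose that $w$ lies outside a locally finite union of lines, so that the enlarged hexagons and their $w$-translates are in general position. Then admissibility is locally constant in $w$. The set $\Omega_{\mathcal B}$ is a union of closed-off polygonal Jordan domains and at most one annulus of the type in Lemma \ref{lem:slide}.

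A loop in one of the Jordan domains stays at a fixed positive distance from its $v$-translate. So these components contribute nothing to $\mathcal F_v$, and nothing to $Z_2$. Replacing $w$ by $w+i\eps v$ translates the upper boundary of the annulus. Lemma \ref{lem:slide} therefore gives
\[
\mathcal F_v[g_v^\sigma]=-\frac5{6\pi}\,\partial_vW_v^{\delta,\sigma}.
\]

The complement of $\Omega_{\mathcal B}$ is a union of translates of a hexagon. So, for fixed $\delta$, the left side is bounded uniformly in $\sigma$ and locally in $\Lambda$. Almost every line in the direction $iv$ meets the exceptional set in a discrete set. Hence the identity holds for distributions, and we may average it over $\sigma$.

Finally, undo the inclusion--exclusion. The number $W_v^{\delta,\sigma}$ is the mass per unit area of the pairs of loops, $\ell_1$ below $\ell_2$, for which some barrier lies above $\ell_2-w$ and below $\ell_1$. All such pairs are counted by $W_v$. Conversely, every pair counted by $W_v$ has such a barrier once $\delta$ is small. Dominated convergence completes the proof. \qed

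\medskip

\noindent{\bf Proof of Lemma \ref{lem:two}.} We work with the Brownian bridge $\gamma$ of duration $T$ in place of $\ell$. Fix a small $\eps>0$, and call a contribution \emph{negligible} if it is smaller than every power of $\delta$.

Loops in $E_\delta$ have diameter bounded below, so $T\le\delta^\eps$ is negligible. In each unit of time, a Brownian path meets its translate by a basis vector with probability bounded below. So $\gamma$ avoids its translates with probability at most $Ce^{-cT}$, and $T\ge\delta^{-\eps}$ is negligible too.

Cut the time circle into equal intervals of length between $\delta^{2\eps}$ and $2\delta^{2\eps}$. For an interval $I$, let $I^*$ be its union with its two neighbors. Outside a negligible event:
\begin{itemize}
\item $\diam\gamma\le\delta^{-\eps}$;
\item each $\gamma(I)$ has diameter between $\delta^{2\eps}$ and $\delta^{\eps/2}$;
\item $\gamma$ moves by at most $\delta^{1-\eps}$ in any time $\delta^2$.
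\end{itemize}

Let $X(I,J)$ be the area of the set of $u\in\C$ such that
\[
\dist\big(\gamma(I),\gamma(J)+u\big)\le\delta\qquad\text{and}\qquad\gamma(I^*)\cap\big(\gamma(J^*)+u\big)=\emptyset.
\]
It depends only on the increments of $\gamma$ in $I^*$ and $J^*$.

On $E_\delta$, these conditions hold for some $(I,J,u)$ and $(I',J',u')$, where $u$ and $u'$ are independent lattice vectors. The vectors $u$, $u'$ and $u\pm u'$ have lengths bounded below. So at most one pair among the four points of near contact can be close together. After relabeling, we may assume that $J'^*$ is disjoint from the other three windows, and that $I^*\cap J^*=\emptyset$.

There are at most $\delta^{-C\eps}$ choices for the intervals and for the integer coordinates of $u$ and $u'$. For fixed coordinates, the map from bases to $(u,u')$ has Jacobian at least $1$. It is therefore enough to bound $\mathbb E[X(I,J)X(I',J')]$ on the above event. Omit one interval outside the four windows. The remaining increments have density at most $\delta^{-C\eps}$ with respect to those of a Brownian motion, so we may treat them as such.

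Condition on all increments outside $J'^*$, and center the windows $I'^*$ and $J'^*$ at their initial points. Only a bounded set of shifts $u'$ is relevant. For each of them, the path in $J'^*$ must come within $\delta$ of a fixed connected set of diameter at least $\delta^{2\eps}$, and then avoid it for a time $\delta^{2\eps}$. By the Beurling estimate, the conditional expectation of $X(I',J')$ is at most $\delta^{1/2-C\eps}$.

If $u$ contributes to $X(I,J)$, there are times $s\in I$ and $s'\in J$ in a grid of step $\delta^2$ with $|\gamma(s)-\gamma(s')-u|\le3\delta^{1-\eps}$. The forward and backward paths from $s$ must then avoid the translated forward and backward paths from $s'$, for a time $\delta^{2\eps}$. There are at most $\delta^{-4}$ pairs $(s,s')$. By (F3), the expectation of $X(I,J)$ is at most
\[
\delta^{-4}\cdot\delta^{2}\cdot\delta^{35/12}\cdot\delta^{-C\eps}=\delta^{11/12-C\eps}.
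\]
The total is $O(\delta^{17/12-C\eps})$, which is $O(\delta^{4/3})$ for small $\eps$. \qed

\end{document}
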